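\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,slashed}
\def\d{\partial}
\def\C{{\cal C}}
\def\R{{\cal R}}
\def\F{{\cal F}}
\def\M{{\cal M}}
\def\ub{\bar u}
\def\vb{\bar v}
\begin{document}
\title{Shear Viscosity of $R$-Charged ${\cal N}=4$ Supersymmetric
Yang-Mills Plasma at Finite 't Hooft Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We find the leading finite-coupling correction to the shear viscosity
$\eta$ of the planar ${\cal N}=4$ supersymmetric Yang-Mills plasma for
arbitrary values of all three $R$-charge chemical potentials.  The
five-form terms of the type IIB action contribute, and we keep all of
them.  On a spinning three-brane, the superspace integral that generates
these terms reduces to a Gaussian one.  This gives
$4\pi\eta/s=1+\frac18\zeta(3)\lambda^{-3/2}\C$, with $\C$ an explicit
algebraic function of the ratios $\mu_I/T$.  We show that $\C\ge120$,
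with equality only for the neutral plasma.  Thus, at this order, every
$R$ charge moves the plasma further above the bound $\eta/s=1/4\pi$.
\end{abstract}
\maketitle

{\em Introduction}.---A hot gauge theory that carries conserved charges
has transport coefficients which depend on the chemical potentials as
well as on the temperature and the coupling.  This dependence matters
for the baryon-rich matter made in low-energy heavy-ion collisions.  It
is hard to obtain in QCD, where real time and finite density are both
obstacles to lattice methods.  The ${\cal N}=4$ supersymmetric
Yang-Mills (SYM) theory at large $N$ offers a setting in which it can be
calculated.

Policastro, Son, and Starinets found $\eta=\frac\pi8N^2T^3$ in this
theory at infinite 't Hooft coupling $\lambda$ \cite{PSS}.  In terms of
the entropy density this is $\eta/s=1/4\pi$, a value later shown to be
universal in isotropic two-derivative gravity and proposed as a lower
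bound \cite{KSS}.  At $\lambda=\infty$ it is unchanged by $R$ charges
\cite{charged}.  At zero charge the first string correction is
\cite{BLS}
\begin{equation}
  4\pi\frac\eta s=1+120\gamma\,,\qquad
  \gamma=\frac{\zeta(3)}{8\lambda^{3/2}}\,,
  \label{known}
\end{equation}
and the higher-derivative terms containing the five-form do not affect
it \cite{MPS}.  The complete bosonic type IIB action at this order is
now available \cite{HILW}.  Buchel has used it to extend
Eq.~(\ref{known}) to two mass deformations, again at zero charge
\cite{Buchel}.  At finite density, corrections to $\eta/s$ have been
computed in five-dimensional higher-derivative models \cite{fourder}.
In four-derivative supergravity, charge strengthens the violation of the
bound that occurs when the central charges obey $c>a$.  These terms are
absent in ${\cal N}=4$ SYM theory.  The eight-derivative terms that are
present have been applied to the thermodynamics of charged black holes
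\cite{Paulos,MeloSantos} but, to our knowledge, not to their viscosity.

In this Letter, we replace the number 120 in Eq.~(\ref{known}) by the
full function of three independent chemical potentials.  We first
express this function as a residue at the horizon.  We then rewrite the
string correction in terms of a Ricci-flat metric with a Killing vector,
and show that for the spinning brane the quartic fermion coupling in it
is a sum of six squares.  The residue then follows from Wick's theorem.

{\em The viscosity}.---Let $\mu_I$, $I=1,2,3$, be the chemical
potentials for the rotations of three orthogonal planes in the SO(6)
$R$-symmetry group.  We place the plasma in the slowly varying spatial
metric $\sum_ie^{2n_i\phi}dx_i^2$, with $n_i=(1,-1,0)$.  The Kubo
formula for $\eta$ is equivalent to the linear response
\begin{equation}
  \langle T^x{}_x-T^y{}_y\rangle=-4\eta\,\d_t\phi+O(\d_t^2\phi)\,.
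  \label{Kubo}
\end{equation}
The source has spin two under spatial rotations.  It therefore does not
mix with the $R$ currents, and the bulk field $\phi$ does not mix with
any other bulk field.

{\em The relation to a residue at the horizon}.---We set the anti--de
Sitter radius to one.  Our input from string theory is the action for
the metric and the self-dual five-form \cite{GreenStahn,Paulos},
\begin{gather}
  \frac1{16\pi G}\int\!\sqrt{-g}\,
  \Bigl(R-\frac{F_5^2}{4\cdot5!}+\gamma W\Bigr)\,,\qquad
  W\propto{\rm Re}\int\!d^{16}\theta\,\Phi^4\,,\qquad
  \Phi=\vartheta^{MN}\R_{MN}\theta\,,\label{action}\\
  \vartheta^{MN}=(\theta\Gamma^{MNP}\theta)\,\theta\Gamma_P\,,\qquad
  \R_{MN}=[{\cal D}_M,{\cal D}_N]\,,\qquad
  {\cal D}_M=\nabla_M+\tfrac i{16}\slashed F_5\Gamma_M\,.\nonumber
\end{gather}
A slashed $p$-form includes the factor $1/p!$.  The normalization is
such that $W=180(r_0/r)^{16}$ on the neutral brane \cite{GKT}.  Written
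out, $W$ is a quartic in the Weyl tensor and a tensor
$i\nabla F_5+F_5^2$ \cite{Paulos,MeloSantos}.  The metric and five-form
part of the action of Ref.~\cite{HILW} has this form as well, as
described in Ref.~\cite{Buchel}.

We extract $\eta$ by Paulos's pole method \cite{pole}, which was also
used in Ref.~\cite{Buchel}.  Since our background rotates, we repeat the
argument.  A constant $\phi$ only rescales the $x_i$, so the equation
for $\phi$ is a conservation law, $\d_aj^a=0$.  The solution with
$\d_t\phi=1$ that is regular on the future horizon $r=r_h$ is
$t+\phi_s/4\pi T$, where $\phi_s=\ln(r-r_h)+{\rm smooth}$ is stationary
and axisymmetric.  Its flux through the five-sphere is independent of
$r$ and equals the response (\ref{Kubo}).  Reversing $t$, the three
rotation angles, and the sign of $F_5$ is a symmetry.  Hence $t$ and
$\phi_s$ are separately solutions, and $t$ carries no flux.

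The quadratic Lagrangian is $\frac12j^a\d_a\phi_s$ up to total
derivatives, which have no residue.  The flux is therefore twice the
residue at $r_h$ of this Lagrangian integrated over the sphere.  The
residue is stationary under smooth changes of $\phi_s$, so the
supergravity solution for $\phi_s$ suffices.  The Einstein term,
$-2\sqrt{-g}(\d\phi)^2$, gives $\eta=A/16\pi G$, where $A$ is the
corrected horizon area per unit volume.  The same $A$ enters the Wald
entropy \cite{Wald} and cancels in the ratio.  Thus
\begin{equation}
  4\pi\frac\eta s=1+\gamma\,\C\,,\qquad
  \C=-\frac12\left\langle
  \frac{{\rm Res}\sqrt{-g}\,W_2}{{\rm Res}\sqrt{-g}\,(\d\phi_s)^2}
  +\frac{\d W}{\d R_\perp}\right\rangle .
  \label{Cres}
\end{equation}
Here $W_2$ is the part of $W$ quadratic in $\phi_s$, $R_\perp$ is the
sectional curvature of the plane normal to the bifurcation surface, and
the brackets denote the average over the uncorrected horizon.

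The spinning three-brane \cite{spinning} has the form
\begin{equation}
  ds^2=H^{1/2}d\hat s_7^2+H^{-1/2}d{\bf x}^2\,,\qquad
  F_5=(1+*)\,dC\wedge d^3x\,,
  \label{metric}
\end{equation}
where $ds_8^2=d\hat s_7^2+H(dz+C)^2$ is Ricci flat.  In the near-horizon
limit, $ds_8^2$ is the product of a line with the seven-dimensional
Myers-Perry black hole of mass parameter $r_0^4$ and rotation parameters
$l_I$.  The Killing vector $K=r_0^2\d_z$ is the sum of the unit
translation along the line and the time translation $\xi$ of the black
hole.  Define
\begin{equation}
  t_I=(1+\kappa_I)^{-1/2}\,,\quad \kappa_I=l_I^2/r_h^2\,,\quad
  \tau=t_1t_2t_3\,,\quad \Delta=(t_1+t_2)(t_2+t_3)(t_3+t_1)\,,
\end{equation}
and let $h_n$ be the sum of all monomials of degree $n$ in the $t_I$.
Then $r_0^2=r_h^2/\tau$, and the parameters are fixed in terms of $T$
and $\mu_I$ by
\begin{equation}
  2\pi T=\frac{r_h}\tau\Bigl(\sum_It_I^2-1\Bigr)\,,\qquad
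  \mu_I=\frac{r_h}\tau\,t_I\sqrt{1-t_I^2}\,.
  \label{Tmu}
\end{equation}
We will show below that
\begin{equation}
  \boxed{\;\C=\frac{6(h_2h_6-h_1h_7)+\tau^2(48h_4-28h_2+16\tau h_1)}
  {\tau^3\Delta}\;}
  \label{result}
\end{equation}
which is our main result.  The same calculation gives the pressure,
\begin{equation}
  P=\frac{N^2r_0^4}{8\pi^2}\left[1+\gamma\,
  \frac{3(5h_6+2\tau h_3)}{4\tau^3\Delta}\right],
  \label{pressure}
\end{equation}
so $s=\d P/\d T$, and with it $\eta$ itself, is determined to order
$\lambda^{-3/2}$.

{\em Reduction to a Ricci-flat geometry}.---We first express $\Phi$
through $ds_8^2$ and $K$.  Frames are complexified, so that the tangent
metric is Euclidean.  The indices $a,b$ take seven values, and $m=(a,8)$
with $e_8$ along $K$.  The spinor $\theta$ is an $({\bf8},{\bf2})$ of
${\rm SO}(7)\times{\rm SO}(3)$.  On the two chiralities
$\Gamma_M=(\gamma_a,i\sigma_i)$ and $\bar\Gamma_M=(\gamma_a,-i\sigma_i)$,
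with antisymmetric $\gamma_a$, and a spinor written on the left means
$\theta^T\epsilon$.  We put $\gamma_8=i$, $\gamma_{a8}=-i\gamma_a$, and
\begin{equation}
  S=\theta\theta\,,\qquad B_i^{mn}=\theta\gamma^{mn}\sigma_i\theta\,,
  \qquad
  \zeta^a=(\theta\gamma^a\sigma_i\theta)\,\theta\sigma_i+S\theta\gamma^a\,.
\end{equation}
Four anticommuting doublets obey
\begin{equation}
  (1\sigma_i2)(3\sigma_i4)=(13)(24)-(14)(23)\,,\qquad
  (12)(34)+(13)(24)+(14)(23)=0\,.
  \label{Pauli}
\end{equation}
The cubic monomials of spin $\frac12$ form the ${\bf160}+{\bf8}$ of
SO(8).  There is no ${\bf56}$, so $B_i^{mn}\theta\sigma_i\gamma_n$ is a
multiple of $S\theta\gamma^m$.  The multiple is $-3$, because
Eq.~(\ref{Pauli}) and the completeness of the $\gamma_{mn}$ give
$B_i^{mn}\theta\sigma_i\gamma_{mn}=24S\theta$.  This yields the first
three of the identities
\begin{equation}
  \zeta^a\gamma_a=4S\theta\,,\quad
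  \vartheta^{ai}\sigma_i=3i\zeta^a\,,\quad
  \vartheta^{ij}\sigma_i\sigma_j=12S\theta\,,\quad
  \vartheta^{ab}=-2B_i^{ab}\theta\sigma_i-\zeta^a\gamma^b+\zeta^b\gamma^a\,.
  \label{Fierz}
\end{equation}
The last has three possible structures, since
${\bf160}+{\bf8}\to{\bf112}+{\bf48}+{\bf8}$ under SO(7).  In its
highest-weight component $\theta$ reduces to a $({\bf2},{\bf2})$, for
which $(\theta\gamma^c\theta)\theta\gamma_c=
-(\theta\sigma_i\theta)\theta\sigma_i$.  This fixes the coefficient $-2$.
The other two follow from the ten-dimensional Fierz identity
$\vartheta^{MN}\bar\Gamma_N=0$.  For an isotropic curvature,
$\R_{ai}=-i\sigma_iZ_a$ and $\R_{ij}=-\sigma_{ij}Z$, we then have
\begin{equation}
  \Phi=-2B_i^{ab}\theta\sigma_i\R_{ab}\theta
  +2\zeta^a(3Z_a-\gamma^b\R_{ab})\theta-12S\,\theta Z\theta\,.
  \label{iso}
\end{equation}

Let $k=-\frac14d\ln H$, $\F=H^{3/4}dC$, $f_a=\F_{ab}\gamma^b$,
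$U=\slashed k-\frac i4\slashed\F$, and $p=d\phi$.  In the sheared metric
(\ref{metric}),
\begin{equation}
  {\cal D}_a=D_a+\tfrac12k_a-\tfrac12\gamma_aU\,,\qquad
  {\cal D}_i=\d_i-\tfrac i2\sigma_i(U+n_i\slashed p)\,,\qquad
  D_a=\nabla_a+\tfrac12\gamma_{ab}k^b-\tfrac i4f_a\,.
  \label{conn}
\end{equation}
The operators $D_a$ and $D_8=-iU$ form the spin connection of $ds_8^2$,
measured in the ten-dimensional unit of length.  Its curvature is
$\R^{(8)}_{ab}=[D_a,D_b]-i\F_{ab}U$ and $i\R^{(8)}_{a8}=D_aU-3k_aU$.
Ricci flatness gives $\gamma^b\R^{(8)}_{ab}=i\R^{(8)}_{a8}$ and
$\gamma^a\R^{(8)}_{a8}=0$.  Write $U=\frac12U_{mn}\gamma^{mn}$ and
$\M_{mn}=\R^{(8)}_{mn}-6U_{mn}U$.  At $\phi=0$ the commutators of
Eq.~(\ref{conn}) are
\begin{gather}
  \R_{ab}=\M_{ab}+\gamma_aX_b-\gamma_bX_a\,,\qquad
  X_a=\tfrac12(D_aU-k_aU)+\tfrac i4f_aU+\tfrac14U\gamma_aU\,,\nonumber\\
  Z_a=\tfrac12(D_aU+k_aU)-\tfrac14[\gamma_aU,U]\,,\qquad Z=\tfrac12U^2\,.
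\end{gather}
Since $\vartheta^{MN}\bar\Gamma_N=0$, we may drop $X_a$ from $\R_{ab}$
if we add it to $Z_a$.  Using
$[\gamma_a,U]=2\gamma_{ab}k^b-\frac i2f_a$, one finds
\begin{equation}
  3(Z_a+X_a)-\gamma^b\M_{ab}=2i\M_{a8}+3\gamma_a(\tfrac14U-\slashed k)U\,,
  \qquad i\gamma^a\M_{a8}=6\slashed kU\,.
\end{equation}
All terms containing $S$ now cancel in Eq.~(\ref{iso}), leaving
$-2B_i^{mn}\theta\sigma_i\M_{mn}\theta$.  From here on we use the frames
of $ds_8^2$, which takes a factor $H^{-1/2}$ out of $\Phi$.  With
$V=K^2=r_0^4H$ and $X\cdot B=\frac12X_{mn}B^{mn}$, the background value
is
\begin{equation}
  \Phi_0=-\tfrac12R_{mnpq}B_i^{mn}B_i^{pq}-\frac3{2V}(dK\cdot B_i)^2\,.
  \label{Phi0}
\end{equation}

The terms of $\R_{ai}$ and $\R_{ij}$ linear in $\phi$ contribute, in the
notation of Eq.~(\ref{conn}),
\begin{equation}
  -\sum_in_iB_i^{an}\theta\sigma_i\gamma_n\bigl(\nabla_a\slashed p
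  +k_a\slashed p+p_a\slashed k-\gamma_a\,k\cdot p
  +\tfrac i4\gamma_{abcd}p^b\F^{cd}\bigr)\theta\,.
\end{equation}
Quartic monomials of spin two lie in
$\Lambda^4{\bf8}={\bf35}+{\bf35}'$.  Under the sum over $i$, therefore,
\begin{equation}
  B^{mn}B^{pq}=B^{[mn}B^{pq]}-\tfrac16(\delta^{mp}\Sigma^{nq}
  +\delta^{nq}\Sigma^{mp}-\delta^{mq}\Sigma^{np}-\delta^{np}\Sigma^{mq})\,,
  \label{spin2}
\end{equation}
where $\Sigma^{mn}=B^{ml}B^{ln}$ is traceless and the four-form has the
duality opposite to that of $\gamma^{mnpq}$.  The $ab$, $a8$, and $88$
components of the eight-dimensional Hessian of $\phi$ are
$\nabla_ap_b-2k_{(a}p_{b)}+\delta_{ab}k\cdot p$, $\frac12p^b\F_{ba}$,
and $-2k\cdot p$.  The linear term thus becomes
\begin{equation}
  \Phi_1=-\sum_in_i\Bigl[\Sigma_i^{mn}\nabla_m\nabla_n\phi
  +\frac6V(dK\cdot B_i)\,(p\wedge K)\cdot B_i\Bigr]\,.
  \label{Phi1}
\end{equation}
Of the quadratic term, only the isotropic part enters $W_2$.  It follows
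from Eq.~(\ref{iso}) with $\delta Z_a=\frac13p_a\slashed p$ and
$\delta Z=-\frac16p^2$.  Equation (\ref{iso}) also gives the derivative
with respect to $R_\perp$:
\begin{align}
  \Phi_2&=-\frac2V[(p\wedge K)\cdot B_i]^2+4p^2S^2\,,\nonumber\\
  \frac{\d\Phi}{\d R_\perp}&=-2(J_3\cdot B_i)^2
  -\frac2V[(e_+\wedge K)\cdot B_i]\,[(e_-\wedge K)\cdot B_i]+2S^2\,.
  \label{Phi2}
\end{align}
Here $J_3=e_3\wedge e_{\hat3}$ is the normal plane and
$e_\pm=(e_3\pm ie_{\hat3})/\sqrt2$.

{\em Evaluation of the fermionic integral}.---We need the following
known properties of the Myers-Perry metric \cite{MP,HHOY}.  It has
coordinates $x_1$, $x_2$, $x_3=ir$ and a frame $e_\nu,e_{\hat\nu},e_0$
($\nu=1,2,3$) in which
\begin{equation}
  dx_\nu=\sqrt{Q_\nu}\,e_\nu\,,\qquad
  \xi=\sum_\nu\sqrt{Q_\nu}\,e_{\hat\nu}+\sqrt{Q_0}\,e_0\,,\qquad
  \nabla_Y\varpi=Y\wedge\xi\,,
  \label{frame}
\end{equation}
where $\varpi=\sum x_\nu J_\nu$ and $J_\nu=e_\nu\wedge e_{\hat\nu}$.
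Let $y_0=r^2$, $y_1=r^2+x_1^2=1/\alpha$, $y_2=r^2+x_2^2=1/\beta$, and
\[
  {\cal P}(y)=\prod_I(y-r^2-l_I^2)=y^3-P_1y^2+P_2y-P_3\,.
\]
Then $H=\alpha\beta$ and, for $j,j'\in\{0,1,2\}$,
\begin{equation}
  Q_j=-\frac{{\cal P}(y_j)}{y_j\prod_{j'\ne j}(y_j-y_{j'})}\,,\qquad
  -Q_3=g^{rr}=\frac{HF}r\,,\qquad F=\frac{P_3}r-r_0^4r\,.
  \label{Q}
\end{equation}
The volume element is $r/H$ times that of the round sphere.  So
$\d_r\phi_s\propto1/F$, and the average in Eq.~(\ref{Cres}) is the round
one.  Its measure is proportional to $(y_1-y_2)dy_1dy_2$, with $y_1$ and
$y_2$ ranging over the two intervals between the roots of ${\cal P}$.

The curvature found in Ref.~\cite{HHOY} can be stated briefly.  Regard
$V(x_1,x_2,x_3)$ as an invariant function of $\varpi\in so(7)$.  Then
$dK$ is its gradient, and the curvature operator is $-\frac12$ times its
Hessian.  This Hessian is $\d_\nu\d_{\nu'}V$ on the $J_\nu$, and it is
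$(\d_\nu V\pm\d_{\nu'}V)/(x_\nu\pm x_{\nu'})$ or $\d_\nu V/x_\nu$ on the
root planes.

Split $\theta$ into doublets $\psi_A$ of weights $\frac12(\pm,\pm,+)$
under the $J_\nu$, and doublets $\chi_A$ of the opposite weights.  The
labels $A=1,\dots,4$ stand for $++$, $+-$, $-+$, $--$.  Put
$M_{AB}=(\psi_A\chi_B)$ and $g_A=M_{AA}$, normalized so that
$S=\sum g_A$.  A Cartan element with eigenvalues $c_A$ on the $\psi_A$
contracts with $B_i$ to give $2i\sum c_A\psi_A\sigma_i\chi_A$.  A vector
$Y$ orthogonal to $e_\pm$ is an antisymmetric matrix with
${\rm Pf}\,Y=Y^2$, and
\begin{equation}
  (e_+\wedge Y)\cdot B_i=\sqrt2\sum_{A<B}Y_{AB}\psi_A\sigma_i\psi_B\,,
  \qquad
  (e_-\wedge Y)\cdot B_i=\sqrt2\sum_{A<B}(*Y)_{AB}\chi_A\sigma_i\chi_B\,.
\end{equation}
We choose phases so that $e_0$ has $Y_{14}=Y_{23}=1$.  The transverse
part of $K$ then has $K_{12}K_{34}=Q_1$, $K_{13}K_{24}=-Q_2$, and
$K_{14},K_{23}=\sqrt{Q_0}\pm i$.

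Let $u=1/(r-ix_1)$, $v=1/(r-ix_2)$, and
\begin{equation}
  U_A=(u+v,\,u+\vb,\,\ub+v,\,\ub+\vb)\,,\qquad
  \delta_A=(u-v,\,u-\vb,\,\ub-v,\,\ub-\vb)\,.
\end{equation}
Since $V=r_0^4u\ub v\vb$, we have
$dK\cdot B_i=-2V\sum U_A\psi_A\sigma_i\chi_A$.  The Cartan block of
$-V^{-1}{\rm Hess}\,V$ is $U_AU_B+E_{AB}$, where
\[
  \sum E_{AB}c_Ac_B=u^2(c_1+c_2)^2+\ub^2(c_3+c_4)^2
  +v^2(c_1+c_3)^2+\vb^2(c_2+c_4)^2\,.
\]
Its values on the roots $x_1+x_2$, $x_1-x_2$, $x_1$, $x_2$ are
$u\vb+\ub v$, $uv+\ub\vb$, $2\alpha$, $2\beta$, and the Bianchi identity
fixes the others.  Equations (\ref{Phi0}) and (\ref{Pauli}) give
$\Phi_0=-24V\Psi$, with
\begin{align}
  \Psi={}&-\tfrac14\Bigl(\sum U_Ag_A\Bigr)^2
  +\tfrac12\sum E_{AB}M_{AB}M_{BA}
  +(u\vb+\ub v)g_1g_4+(uv+\ub\vb)g_2g_3\nonumber\\
  &+\alpha(g_1g_3+g_2g_4-M_{12}M_{43}-M_{21}M_{34})
  +\beta(g_1g_2+g_3g_4+M_{13}M_{42}+M_{31}M_{24})\,.
\end{align}
The relations $u+\ub=2r\alpha$ and $v+\vb=2r\beta$ imply
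\begin{equation}
  \delta_1\delta_2=\frac{\alpha-\beta}\alpha u^2\,,\quad
  \delta_1\delta_3=\frac{\beta-\alpha}\beta v^2\,,\quad
  \frac{\delta_1}{\delta_4}=-\frac{u^2v^2}H\,,\quad
  \delta_1\delta_4+\delta_2\delta_3=2(w-2r^2H)\,,
  \label{deltas}
\end{equation}
where $w=\alpha+\beta$, together with their images under
$u\leftrightarrow\ub$ and $v\leftrightarrow\vb$.  Now rescale
$\psi'_A=d_A\psi_A$ and $\chi'_A=d_A\chi_A$, with
$d_A^2=\delta_A/\sqrt{\alpha-\beta}$ and $d_1d_2d_3d_4=-1$.  The
Jacobian is one, and the case $\alpha=\beta$ is covered by continuity.
Comparing coefficients with the help of Eq.~(\ref{deltas}), we find
\begin{equation}
  \Psi=\frac\alpha4(\psi'\boldsymbol\rho'\chi')^2
  -\frac\beta4(\psi'\boldsymbol\rho\chi')^2\,,
  \label{squares}
\end{equation}
where the Pauli matrices $\boldsymbol\rho$ and $\boldsymbol\rho'$ act on
the first and second sign in $A$.

A Hubbard-Stratonovich transformation now makes the integral Gaussian.
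Let an overline denote the average over Gaussian three-vectors $\bf a$
and $\bf b$ whose components have variances $\alpha/2$ and $\beta/2$.
Then $e^\Psi=\overline{\exp(\psi'\Lambda_+\chi')}$, where
$\Lambda_\pm={\bf a}\cdot\boldsymbol\rho'\pm i{\bf b}\cdot\boldsymbol\rho$.
We have $\Lambda_+\Lambda_-=\Xi\equiv{\bf a}^2+{\bf b}^2$ and
$\det\Lambda_+=\Xi^2$, so the fermions integrate to $\Xi^4$.  From
$\overline{e^{-y\Xi}}=[(1+\alpha y)(1+\beta y)]^{-3/2}$ we get
\begin{equation}
  H^{3/2}\overline{\Xi^n}=\Bigl(-\frac\d{\d r^2}\Bigr)^nH^{3/2}\,,\qquad
  \overline{\Xi^2}=\tfrac34(5w^2-4H)\,,\qquad
  \overline{\Xi^3}=\tfrac{15}8w(7w^2-12H)\,.
  \label{moments}
\end{equation}
We also need $a_n=\frac13\overline{\Xi^n{\bf a}^2}$,
\begin{equation}
  a_1=\tfrac14\alpha(5\alpha+3\beta)\,,\qquad
  a_2=\tfrac58\alpha(7\alpha^2+6\alpha\beta+3\beta^2)\,,
\end{equation}
and the $b_n$ obtained by $\alpha\leftrightarrow\beta$.  On the neutral
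brane $\overline{\Xi^4}=360/r^8$, which fixes the normalization:
\begin{equation}
  W=\frac{V^4}{2H^2}\int\!e^{-\Phi/24V}\,,\qquad
  W_{\phi=0}=\frac{V^4}{2H^2}\,\overline{\Xi^4}\,.
  \label{W0}
\end{equation}

Consider first two insertions of $\Phi_1$.  We apply second-order
perturbation theory to the eigenvalue $x_3$ of $\varpi$, using
Eq.~(\ref{frame}).  For transverse $Y$ this gives
\begin{equation}
  \nabla_\pm\nabla_\pm\phi=\tfrac12g^{rr}\d_r^2\phi\,,\qquad
  \nabla_+\nabla_Y\phi=-\frac{p_3}{\sqrt2}L\cdot Y\,,\qquad
  \nabla_-\nabla_Y\phi=\frac{p_3}{\sqrt2}\bar L\cdot Y\,.
\end{equation}
Here $(L_{12},L_{34},L_{13},L_{24})=(uK_{12},\ub K_{34},vK_{13},\vb
K_{24})$ and $L_{14}=L_{23}=\sqrt{Q_0}/r$, while $\bar L$ has $u$ and
$v$ conjugated.  For a single spin component,
$\Sigma(e_+,e_+)=-24\psi^4$ with $\psi^4=\psi_1\psi_2\psi_3\psi_4$, and
Eq.~(\ref{spin2}) gives
$\Sigma(e_\pm,Y)=\mp6i(J_3\cdot B)\,(e_\pm\wedge Y)\cdot B$.  Hence
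$\Phi_1=24(\omega_\uparrow+\omega_\downarrow)$, where
\begin{equation}
  \omega=g^{rr}\d_r^2\phi\,(\psi^4+\chi^4)
  -p_3\sum_{A,B}\bigl(\Omega_{AB}\psi^{[A]}\chi_B
  -\tilde\Omega_{AB}\chi^{[A]}\psi_B\bigr)+\dots
\end{equation}
In this formula $\psi^{[A]}=\d\psi^4/\d\psi_A$,
$\tilde\Omega_{AB}=L_{AB}-K_{AB}U_B$, and $\Omega$ is $\tilde\Omega$ with
$K\to*K$.  The omitted terms are neutral under $J_3$, and they are
finite at the horizon because $\nabla^2\phi=0$.  They pair only with each
other and give no pole.

By Wick's theorem in the primed variables,
$\psi^4_\uparrow\chi^4_\downarrow$ integrates to $\Xi^2$, and
$(\psi^{[A]}\chi_B)_\uparrow(\chi^{[C]}\psi_D)_\downarrow$ integrates to
$\Xi\,(\Lambda_+)_{AC}(\Lambda_-)_{BD}$.  The contribution to $W_2$ is
therefore
\begin{equation}
  \frac{V^2}{H^2}\Bigl[(g^{rr}\d_r^2\phi)^2\,\overline{\Xi^2}
  -p^2{\cal A}\Bigr]\,,\qquad
  {\cal A}=\Omega'\cdot(a_1\,\boldsymbol\rho'\otimes\boldsymbol\rho'
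  +b_1\,\boldsymbol\rho\otimes\boldsymbol\rho)\,\tilde\Omega'\,,
  \label{hess}
\end{equation}
where $\Omega'_{AB}=\Omega_{AB}d_A/d_B$, and likewise for $\tilde\Omega$.
The operator $\boldsymbol\rho\otimes\boldsymbol\rho$ is twice the
exchange of the first signs of $A$ and $B$, minus one, and
$\boldsymbol\rho'\otimes\boldsymbol\rho'$ acts in the same way on the
second signs.  For example, the entries 12 and 21 contribute
$Q_1[(b_1-a_1)(\vb^2\delta_1/\delta_2+v^2\delta_2/\delta_1)-4a_1\beta]$.
Adding all entries and using Eq.~(\ref{deltas}), we obtain
\begin{align}
  {\cal A}={}&Q_1\beta\,[5w(w-2r^2H)-8a_1]+Q_2\alpha\,[5w(w-2r^2H)-8b_1]
  -(a_1+b_1)I_0+2a_1I_\alpha+2b_1I_\beta\,,\nonumber\\
  I_0={}&-4Q_0(r^{-2}-4r^2H)-4(Q_0+1)(6r^2H-w)\,,\nonumber\\
  I_\alpha={}&4Q_0(r^{-2}-2\alpha-4r^2H)+4(Q_0+1)(\alpha-\beta+4r^2H)\,.
\end{align}
Here $I_\beta$ is $I_\alpha$ with $\alpha\leftrightarrow\beta$.  The
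three $I$'s are the matrix elements of the identity and of the two
exchanges on the entries 14, 41, 23, 32.

Consider next one insertion of $\Phi_2/p^2+\d\Phi/\d R_\perp$ at the
horizon.  Let $G_{AB}=(\Lambda_+^{-1})_{BA}/d_Ad_B$.  The Wick
contraction of $M_{AB}M_{CD}$ is $4G_{AB}G_{CD}-2G_{AD}G_{CB}$.  It sends
$S^2$ to $4({\rm tr}\,G)^2-2\,{\rm tr}\,G^2$ and $(J_3\cdot B_i)^2$ to
$6\,{\rm tr}\,G^2$.  By Eq.~(\ref{Phi2}), the insertion integrates to
$48(\Theta-\Theta_K/V)$, where
\[
  \Theta=\sum_{A<B}G_{AB,AB}\,,\quad
  \Theta_K=\!\!\sum_{A<B,\,C<D}\!\!K_{AB}(*K)_{CD}G_{AB,CD}\,,\quad
  G_{AB,CD}=\overline{\Xi^4(G_{AC}G_{BD}-G_{AD}G_{BC})}\,.
\]
Up to the factors $d_A$, these minors are matrix elements of
$a_2\,\boldsymbol\rho'\otimes\boldsymbol\rho'
-b_2\,\boldsymbol\rho\otimes\boldsymbol\rho$.  They give
\begin{gather}
  \Theta=-m_0-m_1-m_2\,,\qquad
  \Theta_K=-(Q_0+1)m_0-Q_1m_1-Q_2m_2-4(Q_0-1)(a_2+b_2)\,,\\
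  m_0=2\frac{a_2-b_2}{\alpha-\beta}(w-2r^2H)\,,\quad
  m_1=(4r^2\alpha-2)(3a_2+b_2)\,,\quad
  m_2=(4r^2\beta-2)(a_2+3b_2)\,.\nonumber
\end{gather}
All of these expressions are real.  For the double pole in
Eq.~(\ref{hess}) we use ${\rm Res}(fF'^2/F^2)=(fF')'\,{\rm Res}(1/F)$,
with primes denoting $\d_r$.  Equation (\ref{Cres}) becomes
\begin{equation}
  \C=\frac{r_0^8}2\Bigl\langle H^{1/2}({\cal A}+V\Theta-\Theta_K)
  -\d_r\bigl(H^{3/2}\,\overline{\Xi^2}\,F'/r\bigr)\Bigr\rangle_{r=r_h}.
  \label{C1}
\end{equation}

{\em The average over the sphere}.---Collecting terms, we have
${\cal A}-\Theta_K=q_*+\sum_{j=0}^2Q_j(q_0+q_1/y_j+q_2/y_j^2)$, with
\begin{align}
  q_0&=-\tfrac14w(15w^2-76H)-\tfrac12r^2H(15w^2-4H)\,,\nonumber\\
  q_1&=-\tfrac32(15w^2-4H)+3r^2w(5w^2-14H)\,,\qquad
  q_2=\tfrac32r^2(25w^2-12H)\,,\nonumber\\
  q_*&=-\tfrac14w(15w^2+44H)+\tfrac12r^2H(105w^2-92H)\,,\nonumber\\
  \Theta&=\tfrac54w(21w^2-44H)-\tfrac52r^2(21w^4-63w^2H+20H^2)\,.
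\end{align}
By Eq.~(\ref{Q}), the sum over $j$ is a second divided difference.  The
divided differences of $y^2$, $y$, $1$ are $1$, $0$, $0$, and that of
$y^{-n}$ is $Hr^{-2}h_{n-1}(\alpha,\beta,r^{-2})$.  At the horizon
$V=P_3H/r^2$, and the derivative in Eq.~(\ref{C1}) equals
\[
  4H^{3/2}\bigl[(2P_1-P_2/r^2+P_3/r^4)\,\overline{\Xi^2}
  -(P_2-P_3/r^2)\,\overline{\Xi^3}\bigr]\,.
\]
The negative powers of $r$ cancel, and
$\C=\frac12r_0^8\langle H^{3/2}{\cal J}\rangle$ with
\begin{equation}
  {\cal J}=12r^2(5w^2-4H)-30w+\tfrac32P_1(5w^2+4H)-30P_2wH
  +\tfrac{15}2P_3H(7w^2-4H)\,.
\end{equation}
The derivative $\d_{y_1}[{\cal P}(y_1)H^{3/2}\alpha^n\beta^{2-n}]$ and
its image under $y_1\leftrightarrow y_2$ integrate to zero, because
${\cal P}$ vanishes at the end points.  Taking their difference for
$n=2,1,0$ shows that each of
\begin{gather*}
  H[3P_1-5P_2w+7P_3(w^2-H)]\,,\qquad 5P_3H^2-P_1H-w\,,\\
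  P_1(w^2-H)+P_2wH-3P_3H^2-3w(w^2-2H)/H
\end{gather*}
has zero average when multiplied by $H^{3/2}$.  Subtracting them from
${\cal J}$ with coefficients $\frac{15}2$, $9$, $\frac{15}2$ removes all
the $P_n$:
\begin{equation}
  \C=r_0^8\Bigl\langle H^{3/2}\Bigl[6r_h^2(5w^2-4H)
  +\frac{45w^3}{4H}-33w\Bigr]\Bigr\rangle\,.
  \label{C2}
\end{equation}

Set $r_h=1$, so that $r_0^8=\tau^{-4}$, and write
$[n,n']=(\alpha^n\beta^{n'}-\alpha^{n'}\beta^n)/(\alpha-\beta)$.  The
factor $y_1-y_2$ in the measure cancels this denominator.  The two
integrals then factorize, with the result
\begin{equation}
  \langle H^{3/2}[n,n']\rangle=\frac{8\tau^4}{(2n-1)(2n'-1)\Delta}\,
  \frac{\det(t_I^{2n-1},t_I^{2n'-1},1)}{\det(t_I^2,t_I,1)}\,.
  \label{avg}
\end{equation}
The square bracket in Eq.~(\ref{C2}) is
$30[3,0]+6[2,1]+\frac{45}4[3,-1]-\frac{21}2[2,0]$.  In units of
$8\tau^3/\Delta$, the four averages are $h_4/5$, $\tau h_1/3$,
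$(h_2h_6-h_1h_7)/15\tau^2$, and $h_2/3$.  This gives Eq.~(\ref{result}).

The correction to the pressure at fixed $T$ and $\mu_I$ is the integral
of Eq.~(\ref{W0}) over the uncorrected solution.  By
Eq.~(\ref{moments}) the integrand is a total derivative in $r^2$, so
$\delta P/P=\frac14\gamma r_0^{12}\langle H^{3/2}\overline{\Xi^3}\rangle$.
Since $\overline{\Xi^3}=\frac{15}8(7[4,0]+2[3,1])$, Eq.~(\ref{avg})
gives Eq.~(\ref{pressure}).

{\em Discussion}.---We have obtained the $\lambda^{-3/2}$ correction to
the shear viscosity for every $R$-charged black brane in the family
(\ref{metric}).  At zero charge, Eqs.~(\ref{result}) and
(\ref{pressure}) reproduce $\C=120$ and the factor $1+15\gamma$ in the
pressure.  At small density $\C\simeq120+48\sum_I(\mu_I/\pi T)^2$.  For
three equal charges, $\kappa_I=\kappa$, and for a single charge,
$t_I=(t,1,1)$, we find
\begin{equation}
  \C=24(1+\kappa)(5+\kappa)\,,\qquad
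  \C=\frac{3(5+10t+41t^2+40t^3+31t^4+22t^5+11t^6)}{t^3(1+t)^2}\,,
  \label{special}
\end{equation}
respectively.  These two plasmas are thermodynamically stable up to
$\kappa=1$ \cite{GIKS} and $\kappa_1=2$ \cite{charged}, where $\C=288$
and $\C\approx234$.  Charge can thus roughly double the correction within
the stable region.

The second formula in Eq.~(\ref{special}) can be compared with an
independent calculation.  As $t\to0$, the five-dimensional Maxwell energy
at the horizon is smaller than the scalar potential by a factor of order
$t^2$.  One should then recover the neutral horizon of the bosonic mass
deformation, Eq.~(4.3) of Ref.~\cite{Buchel}, with $x_h=t$.  Both
expressions do behave as $15t^{-3}[1+O(t^2)]$.

The sign of the density dependence follows from Eq.~(\ref{C2}).  Since
$w^2\ge4H$,
\begin{equation}
  \C\ge96\,r_0^8\langle H^{5/2}\rangle+24\langle V^2\rangle
  =96\,\frac{8h_1}{3\Delta}+24\langle V^2\rangle\ge120\,.
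\end{equation}
In the last step we used $\Delta\le(2h_1/3)^3$, $h_1\le3$, and
$V=1+\xi^2\ge1$ on the horizon.  Equality requires $t_I=1$.  No choice of
chemical potentials, therefore, violates the bound of Ref.~\cite{KSS} at
this order.  At every fixed $\mu_I/T$, the ratio $\eta/s$ approaches its
limit from above as $\lambda\to\infty$.  This is the behavior one would
expect if the monotonic dependence on the coupling, conjectured for the
neutral plasma in Ref.~\cite{PSS}, holds for $\eta/s$ at all densities.

Our calculation is limited to the planar theory and to first order in
$\lambda^{-3/2}$, at fixed $\mu_I/T$ and $T>0$.  It does not determine
the $\lambda^{-5/2}$ term or prove that conjecture.  Outside the stable
region, Eq.~(\ref{result}) describes the unstable homogeneous branch.
The form (\ref{squares}) reduces any insertion in the superspace integral
to a Gaussian average, and it should also make the corrections to the
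conductivities and to second-order transport accessible at finite
density.

\end{document}
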